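\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}

\title[Stokes multipliers, friezes and differential independence]{Functional relations of anharmonic oscillators:\\ Stokes multipliers, frieze patterns and differential independence}
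\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all algebraic differential relations satisfied by the Stokes multipliers of $y''=(P(x)+\lambda)y$ as functions of $\lambda$, for any polynomial $P$ of degree $m\geq 3$:

(1) The classical Wronskian identities are the only relations, so that $m-1$ consecutive multipliers and all their derivatives are algebraically independent, unless $P$ is a Darboux transform of its mirror image. In that case exactly $m/2$ multipliers are independent.

(2) The multipliers of different potentials are jointly independent, unless two of the potentials are related by a Darboux transformation. (For quartics we need a condition on the leading coefficients, which cannot be dropped.) In particular, the spectral determinant of an anharmonic oscillator satisfies no algebraic differential-difference equation.
\end{abstract}

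\maketitle

\begin{flushright}
\textit{Ce qui embellit le d\'esert, dit le petit prince,\\ c'est qu'il cache un puits quelque part.}\\
A.~de Saint-Exup\'ery. Le Petit Prince
\end{flushright}

\tableofcontents

\section{Introduction}

\subsection{General context: Functional relations between Stokes multipliers}

Let $P\in\C[x]$ have degree $m$, and consider the eigenvalue equation of the operator $H_P\defeq-\partial_x^2+P(x)$,
\begin{equation}\label{eq:main}
y''=(P(x)+\lambda)\,y .
\end{equation}
The behaviour of its solutions at infinity is encoded by $m+2$ entire functions of $\lambda$, the \emph{Stokes multipliers}. Asking a solution to decay in two given directions defines an eigenvalue problem, whose spectral determinant is a polynomial in these functions.

For $m=2$ the multipliers are expressed through the Gamma function. They thus satisfy a reflection formula and a difference equation but, by H\"older's theorem \cite{Holder}, no algebraic differential equation. For $m\geq3$ no such expression is known, and the theory rests on the analogues of the reflection formula found by Sibuya \cite{Sibuya}. The simplest one, for $P=x^3$, is the equation of Sibuya--Cameron \cite{SC}
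\begin{equation}\label{eq:SC}
f(\lambda)+f(\omega\lambda)f(\omega^{-1}\lambda)=1,\qquad \omega=e^{2\pi i/5}.
\end{equation}
Relations of this kind are central in Voros' analysis of the quartic oscillator \cite{Voros}, and they reappear as the $T$- and $Y$-systems of the ODE/IM correspondence \cite{DT,Suzuki}. They all come from identities between Wronskians. The problem we solve here is whether the list is complete: Are there further algebraic relations between the Stokes multipliers, once one also allows their derivatives, their shifts in $\lambda$, and the multipliers of other potentials?

The usual Galois-theoretic tools do not seem to decide this. The theory of Hardouin--Singer \cite{HS} extends H\"older's theorem to linear difference equations, whereas \eqref{eq:SC} is nonlinear and involves a rotation of finite order. Parametrised Picard--Vessiot theory \cite{CS}, with the density theorem of Dreyfus \cite{Dreyfus}, controls the relations between \emph{solutions} of \eqref{eq:main}, and it treats the Stokes multipliers as constants.

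\subsection{Our setup: Polynomial potentials of degree $\geq 3$}

From now on $m\geq3$ and $n\defeq m+2$. The equation \eqref{eq:main} has $n$ sectors at infinity, indexed by $k\in\Z/n\Z$, and in each of them a line of recessive (that is, decaying) solutions. We generate these lines by Sibuya's solutions $y_k$, $k\in\Z$, scaled so that consecutive ones have Wronskian $1$ (see \S\ref{sec:friezes}), and we set
\[
W_{k,\ell}(\lambda)\defeq y_ky_\ell'-y_k'y_\ell,\qquad C_k\defeq W_{k-1,k+1}.
\]
The $W_{k,\ell}$ are the spectral determinants, and the $C_k$ are the Stokes multipliers: one has
\begin{equation}\label{eq:recurrence}
y_{k-1}+y_{k+1}=C_k\,y_k .
\end{equation}
Functions of $\lambda$ are \emph{differentially independent} over a field of meromorphic functions if they and all their derivatives are algebraically independent over that field.

\begin{definition}\label{def:darboux}
Two polynomials $P$ and $\widetilde P$ with the same leading term are \emph{Darboux equivalent} if $DH_P=H_{\widetilde P}D$ for some nonzero differential operator $D$ with polynomial coefficients. Two polynomials $P_1$ and $P_2$ are \emph{related} if $P_1(x)$ is Darboux equivalent to $P_2(\pm x+x_0)$ for some sign and some $x_0\in\C$. A polynomial $P$ is \emph{symmetric} if $P(x)$ is Darboux equivalent to $P(x_0-x)$ for some $x_0\in\C$. We set
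\[
d(P)\defeq\begin{cases} m/2&\text{if $P$ is symmetric,}\\ m-1&\text{otherwise.}\end{cases}
\]
\end{definition}

A symmetric polynomial has even degree. If $m\equiv2 \bmod 4$, then symmetric simply means even up to a translation. If $4$ divides $m$, there are other examples, see \S\ref{subsec:which}.

\subsection{The relations of one oscillator}

Our first main result describes all the relations attached to a single potential.

\begin{theorem}[see \S\ref{subsec:conclusion}]\label{thm:one}
Let $P$ be a polynomial of degree $m\geq3$. The Stokes multipliers $C_1,\dots,C_{d(P)}$ are differentially independent over $\C(\lambda)$, and every $W_{k,\ell}$ is a rational function of them and of $\lambda$.
\end{theorem}

If $P$ is not symmetric, these rational functions do not involve $\lambda$ and are given by the Wronskian identities. Every algebraic differential relation between the $W_{k,\ell}$ is then a consequence of those identities. If $P$ is symmetric, one has to add only the fact that the multipliers of opposite sectors agree up to a factor in $\C(\lambda)$.

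\subsection{The relations between several oscillators}

Related potentials have the same Stokes multipliers up to rational factors and renumbering. Our second main result, which contains the first, says that this is essentially the only way in which two oscillators can interact.

\begin{theorem}[see \S\ref{subsec:conclusion}]\label{thm:several}
Let $(P_\alpha)$ be a finite family of pairwise unrelated polynomials of degrees $\geq3$. Assume that the quartics in the family, if any, have leading coefficients of the same modulus. Then the Stokes multipliers
\[
C_{\alpha,k},\qquad 1\leq k\leq d(P_\alpha),
\]
of all the $P_\alpha$ taken together are differentially independent over $\C(\lambda)$.
\end{theorem}

Some condition on the quartics is needed, because of the isospectrality discovered by Buslaev--Grecchi \cite{BG}, see Remark~\ref{rem:BG}.

\subsection{Independence from automorphisms of the frieze}

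The Wronskians form a frieze pattern in the sense of Coxeter \cite{Coxeter} (see \cite{Boalch,MG} for the link between friezes and rank two Stokes data), and any two consecutive columns determine the whole frieze. We show that the entries of two such columns obey purely exponential bounds on a sector which is wide enough for a uniqueness theorem to apply. As a consequence, one can rescale them by suitable constants without affecting any differential relation. Comparing the rescalings attached to two neighbouring pairs of columns yields automorphisms of the form
\[
f\longmapsto \frac{e^{sw}+u}{1+u}\,f,\qquad s\in\C,
\]
where $u$ is a cross-ratio of recessive lines. Their products move the jets of the entries freely, unless two cross-ratios coincide, and we trace any such coincidence back to a Darboux transformation.

Several ideas here come from earlier work. The rescalings are a version of Ramis' exponential torus \cite{MR}. The passage from one pair of columns to the next is the jump formula of exact WKB analysis \cite{Voros,DDP}, in its cluster form \cite{GMN,IN}. Torus actions in neighbouring charts are also combined in the wild monodromy of the Painlev\'e equations \cite{Klimes}. We use no summability results, however: Apart from standard function theory, the only analytic input is a theorem of Sibuya (Theorem~\ref{thm:sibuya}).

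\subsection{Other applications}

Shifting or dilating $\lambda$ amounts to changing the potential. We therefore obtain an analogue of Ostrowski's theorem on the Riemann zeta function \cite{Ostrowski}. It shows that, for $m\geq3$, nothing replaces the difference equation of the Gamma function.

\begin{corollary}[see \S\ref{subsec:conclusion}]\label{cor:shifts}
Let $\deg P=m\geq3$ and $W=W_{k,\ell}$ with $\ell-k\not\equiv0,\pm1\bmod n$. The functions $W(\lambda+b)$, $b\in\C$, are differentially independent over $\C(\lambda)$. If $m\neq4$, so are the functions $W(q\lambda+b)$ for $(q,b)\in\R_{>0}\times\C$.
\end{corollary}

This applies, for instance, to the spectral determinant of $H_P$ on $L^2(\R)$, when $P$ is real of even degree $\geq4$ with positive leading coefficient.

\subsection{Outlook}

We do not classify the relations between quartics whose leading coefficients have different moduli. It seems plausible that the Buslaev--Grecchi duality and Darboux transformations account for all of them. It would also be interesting to treat equations of higher order, for which we lack an analogue of Proposition~\ref{prop:growth}.

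\subsection*{Structure of the article}

Section~\ref{sec:friezes} introduces the frieze of Wronskians, and Section~\ref{sec:growth} computes the growth of its entries. The automorphisms are built in Section~\ref{sec:automorphisms}. In Section~\ref{sec:darboux} we characterise Darboux equivalence by cross-ratios, and in Section~\ref{sec:coincidences} we show that a single coincidence between cross-ratios already forces it. The main theorems are proved in Section~\ref{sec:independence}, and Section~\ref{sec:examples} spells them out for cubics and quartics.

\section{Recessive solutions and frieze patterns}\label{sec:friezes}

This section collects the classical facts that we need and fixes our notation. Throughout,
\[
n\defeq m+2,\qquad \omega\defeq e^{2\pi i/n},\qquad \rho\defeq\frac{n}{2m}=\frac12+\frac1m<1 .
\]

\subsection{Sibuya's solutions}

Suppose first that $P$ is monic. Expand $\sqrt{P(x)}=x^{m/2}\sum_{e\geq0}b_ex^{-e}$ with $b_0=1$, and put
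\[
F(x)\defeq\sum_{0\leq e<n/2}\frac{b_e}{n/2-e}\,x^{n/2-e},\qquad r\defeq-\frac m4-b_{n/2},
\]
where $b_{n/2}\defeq0$ if $n$ is odd.

\begin{theorem}[{\cite[Theorems 6.1, 7.2, 19.1 and 20.1]{Sibuya}, see also \cite[\S2]{Shin}}]\label{thm:sibuya}
For $P$ monic of degree $m\geq3$, the equation \eqref{eq:main} has a solution $Y(x,\lambda;P)$, entire in $(x,\lambda)$, with the following properties.
\begin{enumerate}
\item As $x\to\infty$ in a closed subsector of $|\arg x|<3\pi/n$,
\[
Y=x^re^{-F(x)}(1+o(1)),\qquad Y'=-x^{r+m/2}e^{-F(x)}(1+o(1)).
\]
\item As $\lambda\to\infty$ in a closed subsector of $|\arg\lambda|<\pi$,
\[
Y(0,\lambda;P)=\lambda^{-1/4}e^{L(\lambda;P)}(1+o(1)),\qquad Y'(0,\lambda;P)=-\lambda^{1/4}e^{L(\lambda;P)}(1+o(1)).
\]
Here $L(\lambda;P)=\int_0^\infty\big(\sqrt{P(x)+\lambda}-p(x)\big)\,dx$ for a function $p$ which depends only on $P$, and $L(\lambda;P)=K\lambda^\rho(1+o(1))$ for a constant $K>0$ which depends only on $m$.
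\item The entire functions $Y(0,\lambda;P)$ and $Y'(0,\lambda;P)$ have order $\rho$.
\end{enumerate}
\end{theorem}

Now let $P$ have an arbitrary leading coefficient $a$. Choose $\gamma\in\C$ and $\tau\in\R$ with
\[
a\gamma^n=1,\qquad \gamma^2=|\gamma|^2e^{2\pi i\tau/n},
\]
and set $\gamma_k\defeq\omega^k\gamma$. The polynomial $P_k(x)\defeq\gamma_k^2P(\gamma_kx)$ is monic, and for any $c_k\in\C^*$ the function
\[
y_k(x,\lambda)\defeq c_k\,Y(x/\gamma_k,\gamma_k^2\lambda;P_k)
\]
solves \eqref{eq:main}. It generates the line of solutions which decay along the ray $\gamma_k\R_{>0}$.

Between the rays $\gamma_k\R_{>0}$ and $\gamma_{k+1}\R_{>0}$, Theorem~\ref{thm:sibuya}(1) applies to both $y_k$ and $y_{k+1}$. Their exponential factors come from opposite branches of $\sqrt P$, so they are inverse to each other. Computing $W_{k,k+1}$ from these asymptotics gives a nonzero constant, independent of $\lambda$. We may therefore choose the $c_k$ such that
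\[
W_{k,k+1}=1\quad\text{for all }k\in\Z .
\]
Then \eqref{eq:recurrence} holds, and $y_{k+n}=\mu_ky_k$ for constants $\mu_k$ with $\mu_k\mu_{k+1}=1$.

\begin{remark}\label{rem:affine}
The normalisation in Theorem~\ref{thm:sibuya}(1) does not involve $\lambda$. Hence the functions $y_k(\pm x+x_0,\lambda)$ are Sibuya's solutions for $P(\pm x+x_0)$, up to constant factors and a shift of the index.
\end{remark}

\subsection{The frieze of Wronskians}

\begin{definition}
Let $0\leq j\leq m$. If $\ell-k=j+1$ and $t=k+\ell+\tau$, we set $f_j^t\defeq W_{k,\ell}$ and call it the entry of the frieze in \emph{row} $j$ and at \emph{level} $t$. It is defined for $t\in\tau+j+1+2\Z$. For $1\leq j\leq m-1$ and $t\in\tau+j+2\Z$, we set
\[
u_j^t\defeq f_{j-1}^t\,f_{j+1}^t .
\]
The \emph{neighbours} of $j\in\{1,\dots,m-1\}$ are those among $j\pm1$ which lie in $\{1,\dots,m-1\}$. We write $j'\sim j$ for them.
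\end{definition}

If $\ell-k=j+1$ and $t=k+\ell+1+\tau$, then
\[
u_j^t=\frac{W_{k+1,\ell}\,W_{k,\ell+1}}{W_{k,k+1}\,W_{\ell,\ell+1}},
\]
so $u_j^t$ is a cross-ratio and depends only on the recessive lines.

\begin{lemma}\label{lem:frieze}
We have $f_0^t=1$, and the $f_m^t$ are constants with $f_m^{t-1}f_m^{t+1}=1$. For $1\leq j\leq m-1$, whenever the terms are defined,
\begin{gather}
f_j^{t-1}f_j^{t+1}=1+u_j^t,\label{eq:T}\\
u_j^{t-1}u_j^{t+1}=\prod_{j'\sim j}(1+u_{j'}^t),\label{eq:Y}\\
f_{m-j}^{t+n}\in\C^*f_j^t,\qquad u_{m-j}^{t+n}=u_j^t.\label{eq:glide}
\end{gather}
In particular $u_j^t$ is $2n$-periodic in $t$, and $u_1^{2k+1+\tau}=C_kC_{k+1}-1$.
\end{lemma}

\begin{proof}
The entries of row $m$ are $W_{k,k+n-1}=-\mu_{k-1}$. Equation \eqref{eq:T} is the Pl\"ucker relation
\[
W_{k,\ell}W_{k+1,\ell+1}=W_{k,k+1}W_{\ell,\ell+1}+W_{k+1,\ell}W_{k,\ell+1},
\]
and \eqref{eq:Y} follows by multiplying the identities for the rows $j-1$ and $j+1$. Finally, \eqref{eq:glide} follows from $W_{\ell,k+n}=-\mu_kW_{k,\ell}$.
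\end{proof}

\section{Growth of the frieze entries}\label{sec:growth}

We now show that each entry of the frieze has a sinusoidal indicator on a full turn, whose position depends only on the level. For the Stokes multipliers, finer asymptotics can be found in \cite{Sibuya,Shin}. We define the \emph{weight} of row $j$ by
\[
w_j\defeq 2K|\gamma|^{2\rho}\sin\frac{\pi j}{m}=2K|a|^{-1/m}\sin\frac{\pi j}{m}.
\]
Note that $w_0=w_m=0$ and
\begin{equation}\label{eq:weights}
w_{j-1}+w_{j+1}=2\cos(\pi/m)\,w_j .
\end{equation}

\begin{proposition}\label{prop:growth}
Let $1\leq j\leq m-1$. The functions $f_j^t$ and $u_j^t$ are nonconstant and of order at most $\rho$. As $R\to+\infty$, uniformly for $\theta+2\pi t/n\in[0,2\pi]$,
\begin{equation}\label{eq:growth}
\log|f_j^t(Re^{i\theta})|\leq R^\rho\Big(w_j\cos\big(\rho(\theta-\pi)+\pi t/m\big)+o(1)\Big).
\end{equation}
\end{proposition}

\begin{proof}
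Write $f_j^t=W_{k,\ell}$, $\lambda=Re^{i\theta}$ and $\varphi\defeq\theta+2\pi t/n$. Changing $\theta$ by a multiple of $2\pi$, assume $|\varphi|\leq\pi$. We claim that, with finitely many exceptional directions,
\begin{equation}\label{eq:limit}
\lim_{R\to\infty}R^{-\rho}\log|W_{k,\ell}(\lambda)|=w_j\cos\big(\rho(\pi-|\varphi|)\big).
\end{equation}
By \eqref{eq:glide} we may assume $\ell-k\leq n/2$. We treat the case $0<\varphi<\pi$. For negative $\varphi$ the roles of $k$ and $\ell$ are exchanged.

The number $\theta_p\defeq\theta+2\pi(\tau+2p)/n$ is an argument of $\gamma_p^2\lambda$, and we discard the directions for which $\theta_p\equiv\pi\bmod2\pi$ for some $p\in\Z$. We have
\[
\theta_k=\varphi-\frac{2\pi(\ell-k)}n\in(-\pi,\pi),\qquad \theta_\ell=\varphi+\frac{2\pi(\ell-k)}n\in(0,2\pi).
\]
Set $K'\defeq K|\gamma|^{2\rho}$ and evaluate all solutions at $x=0$. By Theorem~\ref{thm:sibuya}(2), if $|\theta_p|<\pi$ then $R^{-\rho}\log|y_p|\to K'\cos\rho\theta_p$. There are two cases.
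\begin{itemize}
\item Suppose $\theta_\ell<\pi$. Summing the identities $y_{p+1}'/y_{p+1}-y_p'/y_p=1/(y_py_{p+1})$ gives
\[
W_{k,\ell}=y_ky_\ell\sum_{p=k}^{\ell-1}\frac1{y_py_{p+1}} .
\]
Since $\varphi>0$, the quantity $\cos\rho\theta_p+\cos\rho\theta_{p+1}=2\cos(\pi/m)\cos\rho\theta_{p+1/2}$ has a strict minimum at $p=\ell-1$. So the last term dominates, and the limit in \eqref{eq:limit} equals $K'(\cos\rho\theta_k-\cos\rho\theta_{\ell-1})$.
\item Suppose $\theta_\ell>\pi$. The principal argument of $\gamma_\ell^2\lambda$ is then $\theta_\ell-2\pi$. Hence $y_k'/y_k$ and $y_\ell'/y_\ell$ are asymptotic to opposite square roots of $\lambda$, and $|W_{k,\ell}|\sim2R^{1/2}|y_ky_\ell|$. As $\rho(\theta_\ell-2\pi)=\rho\theta_{\ell-1}-\pi$, the limit has the same value as before.
\end{itemize}
This proves \eqref{eq:limit}, because
\[
\cos\rho\theta_k-\cos\rho\theta_{\ell-1}=2\sin\frac{\pi j}m\,\sin\Big(\rho\varphi-\frac\pi m\Big)=2\sin\frac{\pi j}m\,\cos\big(\rho(\pi-\varphi)\big).
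\]

By Theorem~\ref{thm:sibuya}(3), $W_{k,\ell}$ has order at most $\rho$. The Phragm\'en--Lindel\"of principle in narrow sectors and \eqref{eq:limit} show that it has finite type. Its indicator is therefore continuous and bounds it uniformly in $\theta$ \cite[Lecture 8]{Levin}, which gives \eqref{eq:growth}. Finally, the limit \eqref{eq:limit} is positive for $\varphi$ close to $\pi$, so the $f_j^t$ are unbounded. So are the $u_j^t$, since $j$ has at least one neighbour.
\end{proof}

\section{Automorphisms from exponential growth}\label{sec:automorphisms}

In this section, we turn the estimate \eqref{eq:growth} into automorphisms of the differential field generated by the Wronskians. Let $\mathcal A_\rho$ be the ring of entire functions $g$ with $\log|g(\lambda)|\leq o(|\lambda|^\rho)$, and let $\mathcal K_\rho$ be its field of fractions. This is a differential field, which contains $\C(\lambda)$ and every entire function of order $<\rho$.

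\subsection{Homogeneity of the relations}

\begin{lemma}\label{lem:torus}
Let $I\subset\R$ be an open interval of length $>\pi/\rho$. Let $g_1,\dots,g_N$ be entire functions and $q_1,\dots,q_N\in\C$ be such that
\begin{equation}\label{eq:bound}
\log|g_p(Re^{i\theta})|\leq R^\rho\big(\Re(q_pe^{i\rho\theta})+o(1)\big)
\end{equation}
locally uniformly for $\theta\in I$. Then, for every group homomorphism $\chi\colon(\C,+)\to\C^*$, the differential field generated by the $g_p$ over $\mathcal K_\rho$ has a differential automorphism which fixes $\mathcal K_\rho$ and sends each $g_p$ to $\chi(q_p)g_p$.
\end{lemma}

\begin{proof}
Grade the ring of differential polynomials in $X_1,\dots,X_N$ by giving $X_p$ and its derivatives the degree $q_p\in\C$. It is enough to show that the ideal of relations of $g=(g_p)$ is homogeneous, since it is then preserved by $X_p\mapsto\chi(q_p)^{\pm1}X_p$.

Let $\Phi(g)=0$ be a relation, with coefficients in $\mathcal A_\rho$ after clearing denominators. Write $\Phi=\sum_q\Phi_q$ for its homogeneous decomposition and put $G_q\defeq\Phi_q(g)$. By Cauchy's estimates, \eqref{eq:bound} also holds for the derivatives of $g_p$. Hence $G_q$ satisfies \eqref{eq:bound} with the constant $q$.

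Suppose that the set $Q$ of those $q$ with $G_q\neq0$ is not empty. Choose $\beta\in(\pi/2,\pi)$ and $\theta_0$ such that $[\theta_0-\beta/\rho,\theta_0+\beta/\rho]\subset I$ and such that the numbers $\Re(qe^{i\rho\theta_0})$, $q\in Q$, are distinct. Let $q\in Q$ give the largest of them. In the variable $z=R^\rho e^{i\rho(\theta-\theta_0)}$, consider
\[
\psi(z)\defeq G_q(Re^{i\theta})\exp(-qe^{i\rho\theta_0}z).
\]
We have $\log|\psi(z)|\leq o(|z|)$ for $|\arg z|\leq\beta$. Moreover, since $G_q=-\sum_{q'\neq q}G_{q'}$, there is $\delta>0$ with $\psi(z)=O(e^{-\delta z})$ on $\R_{>0}$.

For $\varepsilon>0$, define $c\in\C$ by $\Re(ce^{i\vartheta})=(\delta\sin(\beta-\vartheta)-\varepsilon\sin\vartheta)/\sin\beta$ for all $\vartheta$. The function $\psi(z)e^{cz}$ is bounded on the two sides of the sector $0\leq\arg z\leq\beta$, hence inside it by Phragm\'en--Lindel\"of. For small $\varepsilon$ we have $\Re(ce^{i\vartheta})>0$ on $[0,\pi/2]$. The same argument applies below the real axis, so $\psi(z)=O(e^{-\delta'|z|})$ on the closed right half-plane for some $\delta'>0$. By Watson's uniqueness theorem this forces $\psi=0$, contradicting $q\in Q$.
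\end{proof}

\subsection{Charts and shears}

\begin{notation}\label{not:family}
Let $(P_\alpha)$ be a finite family of polynomials of the same degree $m$, each with its choice of $\gamma_\alpha$ and $\tau_\alpha$. A \emph{node} is a pair $\nu=(\alpha,j)$ with $1\leq j\leq m-1$, and its neighbours are the nodes $(\alpha,j')$ with $j'\sim j$. We write $w_\nu$, $f_\nu^t$ and $u_\nu^t$ for the corresponding weights, entries and cross-ratios. Let $\mathcal F$ be the differential field generated over $\mathcal K_\rho$ by all the $f_\nu^t$.
\end{notation}

The levels of the family form the discrete set $\bigcup_\alpha(\tau_\alpha+\Z)$. If $T\in\R$ is not a level, the \emph{chart} $\mathfrak c(T)$ is the collection of the entries $f_\nu^t$ with $|t-T|<1$. It contains one entry for each node, and by \eqref{eq:T} it generates $\mathcal F$ as a differential field over $\mathcal K_\rho$.

\begin{proposition}\label{prop:shear}
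Let $t$ be a level and $s\in\C$. There is a differential automorphism $S_s^t$ of $\mathcal F$ which fixes $\mathcal K_\rho$ and all entries whose level lies in $(t-1,t+1)$, and which acts on the entries of level $t+1$ by
\[
S_s^t(f_\nu^{t+1})=\frac{e^{sw_\nu}+u_\nu^t}{1+u_\nu^t}\,f_\nu^{t+1}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:growth}, an entry $f_\nu^{t'}$ satisfies \eqref{eq:bound} with the constant $q_\nu^{t'}\defeq w_\nu e^{i\pi(t'/m-\rho)}$, on the interval of length $2\pi$ starting at $-2\pi t'/n$. The levels in a chart differ by less than $2$, so the intersection of these intervals has length greater than
\[
2\pi-\frac{4\pi}n=\frac\pi\rho .
\]
Thus Lemma~\ref{lem:torus} applies to every chart. We apply it to $\mathfrak c(t-\varepsilon)$ and $\mathfrak c(t+\varepsilon)$ for small $\varepsilon>0$, with
\[
\chi(q)\defeq\exp\Big(-s\,\frac{\Re(qe^{-i\pi(t/m-\rho)})}{2\cos(\pi/m)}\Big),
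\]
and obtain two automorphisms $\sigma_-$ and $\sigma_+$ of $\mathcal F$.

The two charts consist of the entries with level in $[t-1,t+1)$ and in $(t-1,t+1]$, respectively. Hence $S_s^t\defeq\sigma_-\circ\sigma_+^{-1}$ fixes the entries with level in $(t-1,t+1)$. Using \eqref{eq:weights}, we find
\[
\sigma_+(f_\nu^{t+1})=e^{-sw_\nu/2}f_\nu^{t+1},\qquad\sigma_-(f_\nu^{t-1})=e^{-sw_\nu/2}f_\nu^{t-1},\qquad\sigma_-(u_\nu^t)=e^{-sw_\nu}u_\nu^t .
\]
Since $f_\nu^{t+1}=(1+u_\nu^t)/f_\nu^{t-1}$, this gives $S_s^t(f_\nu^{t+1})=(e^{sw_\nu}+u_\nu^t)/f_\nu^{t-1}$, as claimed.
\end{proof}

We call the automorphisms $S_s^t$ \emph{shears}.

\section{Darboux transformations from cross-ratios}\label{sec:darboux}

Here we determine when two potentials have the same configuration of recessive lines for all $\lambda$.

\subsection{The characterisation}

\begin{proposition}\label{prop:darboux}
Let $P$ and $\widetilde P$ have the same leading term, and use the same $\gamma$ for both. The following are equivalent:
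\begin{enumerate}
\item $C_kC_{k+1}=\widetilde C_k\widetilde C_{k+1}$ for all $k$.
\item $P(x)$ is Darboux equivalent to $\widetilde P(x+x_0)$ for some $x_0\in\C$.
\end{enumerate}
If they hold, then $\widetilde W_{k,\ell}\in\C(\lambda)^*\,W_{k,\ell}$ for all $k$ and $\ell$.
\end{proposition}

We begin by recovering the exponential factors from one cross-ratio, in the spirit of the inverse spectral results of Shin \cite{Shin2}. A polynomial of degree $m$ is \emph{centred} if it has no term in $x^{m-1}$.

\begin{lemma}\label{lem:top}
Let $P$ and $\widetilde P$ be monic and centred, and take $\gamma=1$. If $C_0C_1=\widetilde C_0\widetilde C_1$, then $\deg(P-\widetilde P)\leq m/2-1$.
\end{lemma}

\begin{proof}
Otherwise $P-\widetilde P$ has a leading term $bx^{m-e}$ with $2\leq e<n/2$. On a ray with $|\arg\lambda|<\pi$, we have $P(x)+\lambda=(x^m+\lambda)(1+o(1))$ uniformly for $x\geq0$, and likewise for $\widetilde P$. Therefore
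\begin{align*}
\partial_\lambda\big(L(\lambda;P)-L(\lambda;\widetilde P)\big)&=\frac12\int_0^\infty\Big((P+\lambda)^{-1/2}-(\widetilde P+\lambda)^{-1/2}\Big)dx\\
&\sim-\frac b4\int_0^\infty\frac{x^{m-e}\,dx}{(x^m+\lambda)^{3/2}}=-\frac b4\,\lambda^{\rho-e/m-1}\int_0^\infty\frac{x^{m-e}\,dx}{(x^m+1)^{3/2}} .
\end{align*}
As $\rho-e/m>0$, we get $L(\lambda;P)-L(\lambda;\widetilde P)\sim-cb\lambda^{\rho-e/m}$, with $c>0$ depending only on $m$ and $e$.

Now let $\lambda\to\infty$ on a ray of small argument $\theta>0$, and set $\Lambda_k\defeq L(\omega^{2k}\lambda;P_k)-L(\omega^{2k}\lambda;\widetilde P_k)$ for $k=\pm1$. The leading coefficient of $P_k-\widetilde P_k$ is $\omega^{-ek}b$, so $\Lambda_k\sim-cb\,e^{2\pi ik(1-e)/m}\lambda^{\rho-e/m}$ and
\begin{equation}\label{eq:Lambda}
\Lambda_{-1}-\Lambda_1\sim-2icb\,\sin\frac{2\pi(e-1)}m\;\lambda^{\rho-e/m}.
\end{equation}
The sine is nonzero because $0<e-1<m/2$.

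On the other hand, at $x=0$ the quotients $y_1/y_{-1}$ and $y_2/y_0$ tend to $0$ on this ray, by Theorem~\ref{thm:sibuya}(2). So \eqref{eq:recurrence} gives $C_0C_1\sim y_{-1}/y_1$, and similarly for $\widetilde P$. The hypothesis then implies that $\Re(\Lambda_{-1}-\Lambda_1)$ is bounded. This contradicts \eqref{eq:Lambda} for a suitable $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:darboux}]
Rescaling $x$ and $\lambda$, we assume that both polynomials are monic and that $\gamma=1$. By Remark~\ref{rem:affine}, we are free to translate either of them.

Assume (2), with $x_0=0$ and $DH_P=H_{\widetilde P}D$. There is a unique way to write
\begin{equation}\label{eq:D}
D=\sum_p\big(A_p(x)+B_p(x)\partial_x\big)(-H_P)^p .
\end{equation}
On solutions of \eqref{eq:main}, $D$ acts by $y\mapsto Ay+By'$, where $A\defeq\sum A_p\lambda^p$ and $B\defeq\sum B_p\lambda^p$ are not both zero. It multiplies Wronskians by a polynomial $\Delta(\lambda)$. The solution $Dy_k$ is recessive, so $Dy_k=d_k(\lambda)\widetilde y_k$, where $d_k$ is the Wronskian of $Dy_k$ and $\widetilde y_{k+1}$. Thus $d_k$ is entire of order $<1$.

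If $d_k$ were zero, we could divide $Ay_k+By_k'=0$ by the largest power of $x$ dividing both $A$ and $B$, and then set $x=0$. This would make $y_k'/y_k$ at $x=0$ a rational function of $\lambda$, which contradicts Theorem~\ref{thm:sibuya}(2). Hence $\Delta=d_kd_{k+1}$ is nonzero, so $d_k$ has finitely many zeros and is a polynomial. The identity
\[
d_kd_\ell\,\widetilde W_{k,\ell}=\Delta\,W_{k,\ell}
\]
now yields both (1) and the last assertion.

Conversely, assume (1), with $P$ and $\widetilde P$ centred. By Lemma~\ref{lem:top}, the solutions $y_k$ and $\widetilde y_k$ have the same exponential factor. We now use the classical argument for comparing two equations with equal Stokes data. Define meromorphic functions by $d_0\defeq1$ and $d_{k+1}/d_k\defeq C_k/\widetilde C_k$. By (1) we have $d_{k+2}=d_k$, so the $d_k\widetilde y_k$ satisfy the same recurrence \eqref{eq:recurrence} as the $y_k$. For $\lambda$ outside a discrete set, there is thus an isomorphism $G$ between the two spaces of solutions with $Gy_k=d_k\widetilde y_k$ for all $k$. It has the form $Gy=Ay+By'$ for unique entire functions $A$ and $B$ of $x$, which are given, for any $k$, by
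\begin{equation}\label{eq:AB}
A=d_k\widetilde y_ky_{k+1}'-d_{k+1}\widetilde y_{k+1}y_k',\qquad B=d_{k+1}\widetilde y_{k+1}y_k-d_k\widetilde y_ky_{k+1}.
\end{equation}
Between the rays $\omega^k\R_{>0}$ and $\omega^{k+1}\R_{>0}$, the exponential factors cancel in each product. So $A$ and $B$ are polynomials in $x$, of degree bounded independently of $\lambda$.

A map $y\mapsto Ay+By'$ sends solutions for $P$ to solutions for $\widetilde P$ if and only if
\begin{equation}\label{eq:system}
A''+2(P+\lambda)B'+P'B=(\widetilde P-P)A,\qquad B''+2A'=(\widetilde P-P)B .
\end{equation}
In bounded degree, this is a finite homogeneous linear system over $\C[\lambda]$. It has a nonzero solution for infinitely many values of $\lambda$, hence a nonzero solution $A,B\in\C[x,\lambda]$. Define $D\neq0$ by \eqref{eq:D}. The operator $DH_P-H_{\widetilde P}D$ kills the solutions of \eqref{eq:main} for every $\lambda$, so it is zero.
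\end{proof}

\subsection{Which potentials are symmetric}\label{subsec:which}

\begin{corollary}
Let $P\neq\widetilde P$ be monic and centred, and suppose that they satisfy the conditions of Proposition~\ref{prop:darboux}. Then $m$ is even and $\deg(P-\widetilde P)=m/2-1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:top}, we have to exclude $\deg(P-\widetilde P)<m/2-1$. In that case the exponents $r$ agree as well, and $\widetilde y_k/y_k$ is bounded at infinity in the sectors used above. There we also have
\[
y_ky_{k+1}=(y_{k+1}'/y_{k+1}-y_k'/y_k)^{-1}=O(|x|^{-m/2}).
\]
So $B=0$ in \eqref{eq:AB}. Then \eqref{eq:system} shows that $A$ is a nonzero constant and that $P=\widetilde P$.
\end{proof}

In odd degree, related polynomials therefore differ by a substitution $x\mapsto\pm x+x_0$. In even degree, apply the corollary to $\widetilde P(x)=P(-x)$. As $P(x)-P(-x)$ is odd, a centred symmetric polynomial must be even unless $4$ divides $m$.

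\begin{example}
Let $g$ be a nonconstant even polynomial and $P=g^2+g'$. Then $P(-x)=g^2-g'$, and $D=\partial_x-g$ intertwines the two operators. So $P$ is symmetric, although no translate of it is even.
\end{example}

\section{Coincidences between cross-ratios}\label{sec:coincidences}

We return to Notation~\ref{not:family}. Using the shears, we show that a coincidence between two cross-ratios spreads through the friezes.

\begin{assumption}\label{ass:quartic}
If $m=4$, the leading coefficients of the $P_\alpha$ all have the same modulus.
\end{assumption}

\begin{lemma}\label{lem:step}
Let $\nu$ and $\nu'$ be nodes of the same weight such that $u_\nu^t/u_{\nu'}^t$ is constant. Under Assumption~\ref{ass:quartic}, there is a bijection $\eta\mapsto\eta'$ from the neighbours of $\nu$ to those of $\nu'$ such that
\[
w_\eta=w_{\eta'}\quad\text{and}\quad u_\eta^{t-1}=u_{\eta'}^{t-1}.
\]
\end{lemma}

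\begin{proof}
The function $u_\nu^t$ is a constant multiple of $\prod_{\eta\sim\nu}f_\eta^t$, and the shear $S_s^{t-1}$ fixes the constant $u_\nu^t/u_{\nu'}^t$. Hence the two sides of
\begin{equation}\label{eq:products}
\prod_{\eta\sim\nu}\big(e^{sw_\eta}+u_\eta^{t-1}\big)=\prod_{\eta'\sim\nu'}\big(e^{sw_{\eta'}}+u_{\eta'}^{t-1}\big)
\end{equation}
agree up to a factor independent of $s$. Comparing the dominant exponentials shows that this factor is $1$.

Each side has one or two factors. We compare the coefficients of the exponentials, using
\[
(e^{sw_1}+u_1)(e^{sw_2}+u_2)=e^{s(w_1+w_2)}+\big(u_2e^{sw_1}+u_1e^{sw_2}\big)+u_1u_2 .
\]
If $w_1\neq w_2$, the middle terms determine the pairs $(w_1,u_1)$ and $(w_2,u_2)$. If $w_1=w_2$, the expansion determines this weight, as well as $u_1+u_2$ and $u_1u_2$. So the conclusion holds whenever $\nu$ and $\nu'$ have the same number of neighbours.

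It remains to exclude that $\nu=(\alpha,j)$ has two neighbours and $\nu'$ only one. The middle terms must then cancel. Dropping the index $\alpha$, this means
\begin{equation}\label{eq:minus}
j=m/2,\qquad u_{j-1}^{t-1}=-u_{j+1}^{t-1}.
\end{equation}
If $m=4$, Assumption~\ref{ass:quartic} gives $w_\nu=\sqrt2\,w_{\nu'}$, a contradiction. Suppose $m\geq6$. We apply the case already proved to the rows $j\pm1$ at level $t-1$, which gives $u_{j-2}^{t-2}=u_{j+2}^{t-2}$. We apply it again to the rows $j\pm2$ at level $t-2$, which gives $u_{j-1}^{t-3}=u_{j+1}^{t-3}$. By \eqref{eq:Y},
\[
u_{j-1}^{t-3}u_{j-1}^{t-1}=(1+u_{j-2}^{t-2})(1+u_j^{t-2})=u_{j+1}^{t-3}u_{j+1}^{t-1}.
\]
Thus $u_{j-1}^{t-1}=u_{j+1}^{t-1}$, which contradicts \eqref{eq:minus}.
\end{proof}

\begin{proposition}\label{prop:coincidence}
Let $\nu=(\alpha,j)$ and $\nu'=(\alpha',j')$ be distinct nodes of the same weight. Suppose that $u_\nu^t/u_{\nu'}^t$ is constant, and that this constant is $1$ if $m=4$. Under Assumption~\ref{ass:quartic}:
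\begin{itemize}
\item If $\alpha\neq\alpha'$, then $P_\alpha$ and $P_{\alpha'}$ are related.
\item If $\alpha=\alpha'$, then $P_\alpha$ is symmetric.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:step} lets us replace $\nu$ by any of its neighbours, $\nu'$ by the matching node, and $t$ by $t-1$. After one such step the constant is $1$. We walk down to row $1$. If $j=1$ from the start and $m\neq4$, we first step to row $2$.

The two nodes remain distinct along the way. This is clear if $\alpha\neq\alpha'$. If $\alpha=\alpha'$, then $j'=m-j$, and $m$ is even because $j\equiv j'\bmod2$. We may assume $j<m/2$. The walk then stays in rows $<m/2$, and the weights force the second node to be the mirror image of the first.

We thus reach an equality $u_{\alpha,1}^t=u_{\alpha',j'}^t$ between distinct nodes of the same weight. By Lemma~\ref{lem:step}, $j'$ has only one neighbour, so $j'\in\{1,m-1\}$, and therefore $|\gamma_\alpha|=|\gamma_{\alpha'}|$. By the same lemma the neighbouring cross-ratios agree at level $t-1$, so \eqref{eq:Y} gives $u_{\alpha,1}^{t-2}=u_{\alpha',j'}^{t-2}$. By induction and periodicity, the equality holds at all levels in $t+2\Z$. In view of \eqref{eq:glide}, it reads
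\[
u_{\alpha,1}^{t+2p}=u_{\alpha',1}^{t'+2p}\quad\text{for all }p\in\Z,
\]
where $t'=t$ if $j'=1$, and $t'=t+n$ if $j'=m-1$.

Write $t=2k+1+\tau_\alpha$ and $t'=2k'+1+\tau_{\alpha'}$. Since $t\equiv t'\bmod n$, we have $\gamma_{\alpha',k'}=\epsilon\,\gamma_{\alpha,k}$ with $\epsilon=\pm1$. If $\alpha=\alpha'$, then $k'=k+n/2$ and $\epsilon=-1$. The polynomials $P_\alpha(x)$ and $P_{\alpha'}(\epsilon x)$ have the same leading term, and they satisfy condition (1) of Proposition~\ref{prop:darboux} with $\gamma=\gamma_{\alpha,k}$. That proposition gives the result.
\end{proof}

\section{Differential independence from shears}\label{sec:independence}

\subsection{Shears move jets freely}

\begin{lemma}\label{lem:dense}
For $\nu$ in a finite set $J$, let $w_\nu>0$, and let $u_\nu$ and $f_\nu$ be nonconstant entire functions. Let $N\geq1$ be divisible by the numerator of each quotient $w_\nu/w_{\nu'}$ which is rational, and assume that
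\[
u_\nu^N\neq u_{\nu'}^N\quad\text{whenever }\nu\neq\nu'\text{ and }w_\nu=w_{\nu'} .
\]
Set $g_\nu(s)\defeq(e^{sw_\nu}+u_\nu)/(1+u_\nu)$. Let $\Phi$ be a differential polynomial with meromorphic coefficients which vanishes at $\big(g_\nu(s_1)\cdots g_\nu(s_M)f_\nu\big)_{\nu\in J}$ for all $M\geq1$ and all $s_1,\dots,s_M\in\C$. Then $\Phi=0$.
\end{lemma}

\begin{proof}
Suppose $\Phi\neq0$, and let $h$ bound its order. Choose $\lambda_0\in\C$ at which the coefficients of $\Phi$ are holomorphic and not all zero, and at which none of the following functions vanishes: $f_\nu$, $u_\nu$, $1+u_\nu$, $\partial_\lambda u_\nu$, and the differences $u_\nu^N-u_{\nu'}^N$ in the hypothesis.

Let $V$ be the vector space of $J$-tuples of $h$-jets at $\lambda_0$, and put $M\defeq\dim V$. Since $f_\nu(\lambda_0)\neq0$, the entire function
\[
\Psi\colon V\to\C,\qquad(z_\nu)\mapsto\Phi\big((e^{z_\nu}f_\nu)_\nu\big)(\lambda_0)
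\]
is not identically zero. For $\Re s\ll0$, let $z(s)\in V$ be the jet of $(\log g_\nu(s))_\nu$, for some holomorphic choice of logarithms. By assumption, $\Psi$ vanishes at all points $z(s_1)+\dots+z(s_M)$. If the vectors $\partial_sz(s)$ span $V$, these points fill an open set by the inverse function theorem, which is a contradiction. So it suffices to prove that they span.

We have
\[
\partial_s\log g_\nu(s)=w_\nu\sum_{k\geq1}(-1)^{k-1}e^{ksw_\nu}u_\nu^{-k}.
\]
At $\lambda_0$, the expression $u_\nu^k\,\partial_\lambda^p(u_\nu^{-k})$ is a polynomial in $k$ of degree exactly $p$, because $\partial_\lambda u_\nu(\lambda_0)\neq0$. A nonzero linear form vanishing on all $\partial_sz(s)$ would therefore give polynomials $\pi_\nu$, not all zero, with
\[
\sum_{\nu\in J}\sum_{k\geq1}(-1)^{k-1}\pi_\nu(k)\,u_\nu(\lambda_0)^{-k}\,e^{ksw_\nu}=0\qquad(\Re s\ll0).
\]
Let $w$ be the least $w_\nu$ with $\pi_\nu\neq0$. If $k\equiv1\bmod N$, then $kw$ is not an integer multiple of any weight $w'>w$. Indeed, the numerator of $w'/w$ would otherwise exceed $1$ and divide both $k$ and $N$. The coefficient of $e^{ksw}$ thus gives
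\[
\sum_{\nu\colon w_\nu=w}\pi_\nu(1+pN)\,u_\nu(\lambda_0)^{-1-pN}=0\quad\text{for all integers }p\geq0 .
\]
The numbers $u_\nu(\lambda_0)^{-N}$ in this sum are distinct, so all these $\pi_\nu$ vanish. This contradicts the choice of $w$.
\end{proof}

\subsection{Independence of a chart}

We can now prove the main statement in a fixed degree, over the larger field $\mathcal K_\rho$.

\begin{theorem}\label{thm:chart}
Let $(P_\alpha)$ be a finite family of pairwise unrelated polynomials of degree $m\geq3$ which satisfies Assumption~\ref{ass:quartic}. In any chart $\mathfrak c(T)$, the entries attached to the nodes $(\alpha,j)$ with $j\leq d(P_\alpha)$ are differentially independent over $\mathcal K_\rho$.
\end{theorem}

\begin{proof}
Fix a level $t$. Let $J$ be the set of nodes $\nu=(\alpha,j)$ with $j\leq d(P_\alpha)$ for which $f_\nu^{t+1}$ is defined. Let $\mathcal E\subset\mathcal F$ be the differential field generated over $\mathcal K_\rho$ by the entries with level in $(t-1,t+1)$. We claim that the $f_\nu^{t+1}$, $\nu\in J$, are differentially independent over $\mathcal E$.

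Two distinct nodes of $J$ with the same weight cannot belong to the same symmetric polynomial, since $w_j$ is strictly increasing for $j\leq m/2$. So Proposition~\ref{prop:coincidence} shows that $u_\nu^t/u_{\nu'}^t$ is nonconstant for such nodes if $m\neq4$, and different from $1$ if $m=4$. In the first case, the hypothesis of Lemma~\ref{lem:dense} holds for any admissible $N$. In the second case, the quotients of weights are $1$ and $2^{\pm1/2}$, so it holds with $N=1$.

Let $\Phi$ be a relation between the $f_\nu^{t+1}$ with coefficients in $\mathcal E$. The shears $S_s^t$ fix $\mathcal E$, which contains the $u_\nu^t$. Applying $S_{s_1}^t\circ\dots\circ S_{s_M}^t$ to the relation and using Lemma~\ref{lem:dense}, we obtain $\Phi=0$. This proves the claim.

If $t+1$ is a level occurring in $\mathfrak c(T)$, then all entries of $\mathfrak c(T)$ of smaller level lie in $\mathcal E$. The theorem follows by induction over the levels.
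\end{proof}

\subsection{Proofs of the main results}\label{subsec:conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:several}]
Consider first a single polynomial $P$, and put $d\defeq d(P)$. By \eqref{eq:recurrence}, the $W_{k,\ell}$ with $0\leq k<\ell\leq d+1$ are polynomials in $C_1,\dots,C_d$. They include the entries of the rows $1,\dots,d$ at the two levels $\tau+d+1$ and $\tau+d+2$. If $P$ is symmetric, then Proposition~\ref{prop:darboux}, Remark~\ref{rem:affine} and \eqref{eq:glide} give
\begin{equation}\label{eq:fold}
f_{m-j}^t\in\C(\lambda)^*\,f_j^t .
\end{equation}
So in all cases the field $\C(\lambda,C_1,\dots,C_d)$ contains every entry at these two levels. By \eqref{eq:T}, it contains every $W_{k,\ell}$.

Next, let the $P_\alpha$ all have the same degree. We have just seen that the differential field $\mathcal F$ is generated over $\mathcal K_\rho$ by the $\sum_\alpha d(P_\alpha)$ functions $C_{\alpha,k}$, $1\leq k\leq d(P_\alpha)$. By Theorem~\ref{thm:chart}, its differential transcendence degree is at least this number. Hence these generators are differentially independent over $\mathcal K_\rho$ \cite[Chapter II]{Kolchin}.

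Finally, the Stokes multipliers of a polynomial of degree $>m$ have order $<\rho$, so they belong to $\mathcal K_\rho$. The general case follows by adding the degrees one at a time, in decreasing order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shifts}]
Up to a constant, $W$ is an entry $f_j^t$ with $1\leq j\leq m-1$. Up to a constant, $W(q\lambda+b)$ is the entry in the same row and at the same level for the polynomial
\[
P_{q,b}(x)\defeq q^{-1}\big(P(q^{-1/2}x)+b\big).
\]
By Theorem~\ref{thm:chart} and \eqref{eq:fold}, it is enough to check that these polynomials are pairwise unrelated.

Suppose that $P_{q,b}$ and $P_{q',b'}$ are related. Their leading coefficients give $q=q'$. By Proposition~\ref{prop:darboux}, the functions $U_k\defeq C_kC_{k+1}$ of $P$ satisfy $U_k(\lambda+b)=U_{k+\kappa}(\lambda+b')$ for all $k$, with $\kappa=0$ or $\kappa=n/2$. Hence $U_k$ is invariant under the shift by $2(b-b')$. A nonconstant entire function of order $<1$ has no nonzero period, so $b=b'$.
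\end{proof}

\section{Two examples: The cubic and the quartic}\label{sec:examples}

\subsection{The cubic}

For $m=3$ we may choose the constants $c_k$ so that $\mu_k=-1$ for all $k$. The frieze rule \eqref{eq:T} then reduces to the pentagon relations
\[
C_kC_{k+1}=1+C_{k+3},\qquad k\in\Z/5\Z .
\]
The pairs $(C_1,C_4)$ and $(C_4,C_2)$ are consecutive charts. The corresponding shears fix $C_4$ and send $C_2$ to $C_2(z+C_4)/(1+C_4)$, with $z\in\C^*$. By Theorem~\ref{thm:one}, for every cubic potential the functions $C_1$ and $C_2$ are differentially independent, and the other multipliers are
\[
C_4=C_1C_2-1,\qquad C_3=\frac{1+C_1}{C_1C_2-1},\qquad C_5=\frac{1+C_2}{C_1C_2-1}.
\]
For $P=x^3$ we have $C_k(\lambda)=C_0(\omega^{2k}\lambda)$, and $f=-C_0$ solves \eqref{eq:SC}. Every algebraic differential relation between the five functions $f(\omega^k\lambda)$ is thus a consequence of \eqref{eq:SC}.

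\subsection{The quartic}

Let $P=x^4+bx^2+cx$. Here $u_3^t/u_1^t=f_4^t$ is always constant, which is why $m=4$ needed separate treatment. With $b_3=c/2$, the values of the consecutive Wronskians of Sibuya's solutions \cite[\S3]{Shin} give $f_4^t=e^{\pm\pi ic}$. By \eqref{eq:glide} and Proposition~\ref{prop:darboux}, $P$ is symmetric exactly when $c\in2\Z$.

The number of differentially independent multipliers is therefore $3$ in general, and it drops to $2$ precisely for $c\in2\Z$. Apart from the even quartics, these are the quasi-exactly solvable potentials of Bender--Boettcher \cite{BB}, whose Darboux transformations were studied by Eremenko--Gabrielov \cite{EG}.

\begin{remark}\label{rem:BG}
The operator $-\partial_x^2-x^4$, with decay imposed in two suitable complex directions, is equivalent to the operator $-\partial_x^2+4x^4-2x$ on the real line \cite{BG,JM}. These two potentials are unrelated in the sense of Definition~\ref{def:darboux}, and yet they share a spectral determinant. Hence Assumption~\ref{ass:quartic} cannot be removed. The ratio $4$ between the moduli of their leading coefficients is exactly the one for which a middle row and an end row have the same weight, which is the case excluded in the proof of Lemma~\ref{lem:step}.
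\end{remark}

\end{document}
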